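\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\der}{\partial}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title[The polarization tensor of polygonal inclusions]{The P\'olya--Szeg\H{o} problem for the polarization tensor of triangular inclusions with an extension to polygons of high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every value of the conductivity, the equilateral triangle is the only minimizer of the modulus of the trace of the polarization tensor among triangular inclusions of given area, and we give an explicit remainder. We also show that, for every $n$, the regular $n$-gon is the only minimizer among convex polygons with at most $n$ sides when the contrast is high enough.
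\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is an isoperimetric inequality for the transmission problems
\begin{equation}\label{conductivity}
    \left\{\begin{array}{rcl}
             \dv((1+(k-1)\chi_{D})\nabla u_j) & = & 0\mbox{ in }\RR^2, \\
             \nabla(u_j-x_j) & \in & L^2(\RR^2),
           \end{array}
    \right.\qquad j=1,2,
\end{equation}
in which a polygonal inclusion $D$ of conductivity $k$ is placed in a uniform field.

The quantity we are interested in is the trace of the polarization tensor
\[
M_{ij}(D,k)=(k-1)\int_D\frac{\der u_j}{\der x_i}\,dx .
\]
This tensor describes the leading order effect of a small inclusion on boundary measurements, and its trace gives the first correction to the conductivity of a dilute suspension of randomly oriented copies of $D$ (see \cite{AK}). We show that among triangles of given area $|\tr M|$ is least for the equilateral one, whatever the value of $k$ (Theorem \ref{main}). For every $n\geq4$ we obtain the corresponding statement for convex $n$-gons when $k$ or $1/k$ is large enough (Theorem \ref{main2}).

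P\'olya and Szeg\H{o} \cite{PS} conjectured that, without constraints on the shape, the minimizer is the disk. The inequality follows from the bounds of Hashin--Shtrikman type in \cite{Lip} and \cite{CV}, and Kang and Milton \cite{KM} completed the proof of the conjecture by identifying the case of equality. Several other classical inequalities now have a polygonal version, in which the regular $n$-gon takes the place of the disk. This was proved by Solynin and Zalgaller \cite{SZ} for the logarithmic capacity and, very recently, for the torsional rigidity and the first Dirichlet eigenvalue (\cite{W}, \cite{BBF}, \cite{Li}), the first Neumann eigenvalue (\cite{LX}) and the first Steklov eigenvalue (\cite{CZ}).

For the polarization tensor the polygonal problem has an answer in the two limit cases $k=0$ and $k=\infty$. There $|\tr M|$ is $4\pi$ times the square of the logarithmic capacity, so that \cite{PS} applies for $n=3,4$ and \cite{SZ} for every $n$. We know of no published result for a finite positive conductivity, even for $n=3$. For capacity, torsion and the Dirichlet eigenvalue the case of triangles is settled by Steiner symmetrization, but this operation can increase $|\tr M|$: it turns two distant equal disks, which are almost optimal, into an ellipse with axes in ratio $1:2$.

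Our proof for triangles starts from a variational principle of Hashin--Shtrikman type (\cite{HS}), written in terms of the Beurling transform. The use of this transform in planar transmission problems goes back to Bergman and Schiffer \cite{BS}; see also \cite{GH} for the dependence of $M$ on $k$. A triangle is a linear image of the equilateral one, and a linear change of variables replaces the Beurling transform with a M\"obius function of it. Expanding this function and using the symmetry of order three, we can compare the two inclusions without knowing the solution of \eqref{conductivity} for either of them. The idea of treating linear images of a symmetric set by averaging over its rotations is that of Laugesen and Siudeja \cite{LS}. The closest result is due to Laugesen \cite{La}, who proved that a planar set with a rotational symmetry of order at least three has the least logarithmic capacity among its linear images of the same area. At finite contrast this is no longer true for all sets (Remark \ref{failure}), so the argument has to be quantitative. For $n\geq 4$ we use the dissection of Solynin and Zalgaller to show that their minimum is nondegenerate, and then we perturb it.

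The paper is arranged as follows. Section \ref{section1} fixes the notation and states the results. Section \ref{section2} contains the variational principle, its behaviour under linear maps and three explicit computations for the equilateral triangle. In Section \ref{section3} we prove Theorem \ref{main}, first for small and then for large deformations, and we treat in the same way the linear images of other symmetric inclusions. Polygons of high contrast are the object of Section \ref{section4}.

\section{Notations, assumptions and main results}\label{section1}
\begin{center}
\textit{Main Assumptions}
\end{center}
We identify $\RR^2$ with $\CC$. An inclusion is a nonempty bounded open set $D\subset\CC$, and $|D|$ is its area. The conductivity satisfies $0<k<\infty$, $k\neq1$, and we set
\[
\mu=\frac{k-1}{k+1},\qquad s=\mu^2\in(0,1).
\]
Problem \eqref{conductivity} has a weak solution, unique up to a constant. We work with the normalized trace
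\begin{equation}\label{defJ}
J(D,k)=\frac{\tr M(D,k)}{4\mu|D|},
\end{equation}
which is invariant under similarities. We shall see that $J\geq1$, so that minimizing $J$ is the same as minimizing $|\tr M|$ at given area.

If $D$ is connected, let $f(\zeta)=c\zeta+O(1)$, $c>0$, map $\{|\zeta|>1\}$ conformally onto the unbounded component of $\CC\setminus\overline D$. Then $c=\capa D$ is the logarithmic capacity of $\overline D$, and we define
\[
\eta(D)=1-\frac{|D|}{\pi(\capa D)^2}.
\]
We denote by $R_n$ the regular $n$-gon whose vertices are the $n$-th roots of unity. Finally, for a triangle $T$ with sides of length $l_1,l_2,l_3$ we define $r(T)\geq 0$ by
\begin{equation}\label{defr}
r(T)^2=\frac{l_1^2+l_2^2+l_3^2-4\sqrt3\,|T|}{l_1^2+l_2^2+l_3^2+4\sqrt3\,|T|}.
\end{equation}
This number belongs to $[0,1)$ and vanishes only if $T$ is equilateral.

We can now state the inequality for triangles.
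\begin{teo}\label{main}
For every triangle $T$ and every $k\in(0,\infty)\setminus\{1\}$,
\begin{equation}\label{mainineq}
J(T,k)\geq\left(1+\frac{\mu^2\,r(T)^2}{100}\right)J(R_3,k).
\end{equation}
\end{teo}
In particular, the polygonal problem for $n=3$ is completely solved.
\begin{coro}
For every $k\in(0,\infty)\setminus\{1\}$, the equilateral triangles are the only minimizers of $|\tr M(\cdot,k)|$ among triangles of given area.
\end{coro}
For polygons with more sides we prove the following.
\begin{teo}\label{main2}
For every $n\geq4$ there exists $k_n>1$ such that, if $k>k_n$ or $0<k<1/k_n$, then
\[
J(P,k)\geq J(R_n,k)
\]
for every convex polygon $P$ with at most $n$ sides. Equality holds only if $P$ is similar to $R_n$.
\end{teo}
\begin{rem}
Theorem \ref{main2} is only a partial answer for $n\geq4$. The threshold $k_n$ comes from a compactness argument and is not explicit, and we do not treat lower contrasts or nonconvex polygons. For all values of $k$ and $n\geq5$ we only show that $R_n$ is the minimizer among its linear images (Corollary \ref{convex}).
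\end{rem}

\section{Preliminary results}\label{section2}
Given an inclusion $D$ we write $\chi=\chi_D$, we regard $L^2(D)$ as the subspace of complex valued functions in $L^2(\CC)$ that vanish outside $D$, and we use on $L^2(\CC)$ the normalized scalar product
\[
\langle g,h\rangle=\frac1{|D|}\int_{\CC}g\bar h ,
\]
so that $\|\chi\|=1$. Let $B=\der\,\dbar^{-1}$ be the Beurling transform, that is, the Fourier multiplier with symbol $\bar\xi/\xi$. It is unitary and, since its symbol is even, $\overline{B\bar g}=B^*g$. For $m\geq1$ its powers are given by (see \cite[Chapter 4]{AIM})
\begin{equation}\label{kernel}
B^mg(z)=\frac{(-1)^m m}{\pi}\,\mathrm{p.v.}\!\int_\CC\frac{\bar x^{\,m-1}}{x^{m+1}}\,g(z-x)\,dA(x),
\end{equation}
where the principal value converges in $L^2$. For $g\in L^2(D)$ we set
\begin{equation}\label{defQ}
Q_s(g)=\|g\|^2-s\|\chi Bg\|^2=(1-s)\|g\|^2+s\|(1-\chi)Bg\|^2 .
\end{equation}
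We call $g\in L^2(D)$ \emph{admissible} if $\langle g,\chi\rangle=1$, and we define
\[
q(D,s)=\min\{Q_s(g): g\mbox{ admissible}\}.
\]
The minimizer is unique because $s<1$, and $q(D,s)$ is nonincreasing in $s$.

\begin{prop}\label{variational}
Let $S=\chi B\chi$. Then
\begin{equation}\label{representation}
J(D,k)=\langle(I-sS^*S)^{-1}\chi,\chi\rangle=\frac1{q(D,s)} .
\end{equation}
In particular $J(D,k)=J(D,1/k)$.
\end{prop}
\begin{proof}
Write $u_j=\re(c_jz)+w_j$, with $c_1=1$ and $c_2=-i$, and let $a_j=2\chi\,\der u_j$. The equation in \eqref{conductivity} reads
\[
4\,\dbar\der w_j=-(k-1)(\dbar a_j+\der\bar a_j).
\]
Since $\der w_j\in L^2(\CC)$, this gives $4\,\der w_j=-(k-1)(a_j+B\bar a_j)$. In $D$ we have $a_j=c_j+2\,\der w_j$, hence
\[
a_j+\mu S\bar a_j=\frac{2c_j}{k+1}\chi,\qquad \bar a_j+\mu S^*a_j=\frac{2\bar c_j}{k+1}\chi ,
\]
where the second equation is the conjugate of the first. Eliminating $a_j$ we find
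\[
(I-sS^*S)\bar a_j=\frac2{k+1}(\bar c_j\chi-\mu c_jS^*\chi),
\]
and therefore
\[
(I-sS^*S)(\bar a_1-i\bar a_2)=\frac4{k+1}\chi .
\]
Since $\tr M=(k-1)\re\int_D(\bar a_1-i\bar a_2)$, the first equality in \eqref{representation} follows. The second one is the Cauchy--Schwarz inequality for the positive form $Q_s(g)=\langle(I-sS^*S)g,g\rangle$, together with its case of equality.
\end{proof}

The next estimate is a form of the area theorem.
\begin{prop}\label{capacity}
Let $D$ be connected. For every admissible $g$,
\begin{equation}\label{exterior}
\|(1-\chi)Bg\|^2\geq1-\eta(D).
\end{equation}
Consequently
\begin{equation}\label{bounds}
1-s\,\eta(D)\leq q(D,s)\leq1 .
\end{equation}
If $D$ is convex, then $q(D,s)\to1-\eta(D)$ as $s\to1$.
\end{prop}
\begin{proof}
By \eqref{kernel}, $Bg$ is holomorphic outside $\overline D$ and $Bg(z)=-|D|/(\pi z^2)+O(|z|^{-3})$. Hence the Laurent series of $(Bg\circ f)f'$ starts with $-|D|/(\pi c\,\zeta^2)$. By the orthogonality of the powers of $\zeta$,
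\[
\int_{\CC\setminus D}|Bg|^2\geq\int_{|\zeta|>1}|Bg\circ f|^2|f'|^2\geq\frac{|D|^2}{\pi c^2},
\]
which is \eqref{exterior}. Since $\|g\|\geq1$ for admissible $g$, the lower bound in \eqref{bounds} follows from \eqref{defQ}. The upper bound is obtained with $g=\chi$.

If $D$ is convex, its boundary is Lipschitz. The function $F=|D|/(\pi c\,f^{-1})$ is bounded and has finite Dirichlet integral outside $D$, so it extends to a function in $H^1_{loc}(\CC)$. Then $g=\dbar F$ is admissible by Stokes' theorem, $Bg=\der F$, and equality holds in \eqref{exterior}. Thus $q(D,s)\leq(1-s)\|g\|^2+s(1-\eta(D))$, and we let $s\to1$.
\end{proof}

Every invertible real linear map of $\CC$ is the composition of
\[
L_\tau z=z+\tau\bar z,\qquad|\tau|<1,
\]
followed by a similarity. The effect of $L_\tau$ on the variational problem is explicit.

\begin{prop}\label{linear}
Let $r=|\tau|\in(0,1)$ and define the unitary operators
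\begin{equation}\label{defV}
U=\frac\tau rB,\qquad V=(U-r)(I-rU)^{-1}=-r+(1-r^2)(I-rU)^{-1}U .
\end{equation}
Then $q(L_\tau D,s)$ is the minimum of
\begin{equation}\label{defQtau}
\|g\|^2-s\|\chi Vg\|^2=(1-s)\|g\|^2+s\|(1-\chi)Vg\|^2
\end{equation}
over all admissible $g\in L^2(D)$.
\end{prop}
\begin{proof}
Composition with $L_\tau$ preserves the normalized scalar products and takes the admissible functions on $L_\tau D$ to those on $D$. If $w=L_\tau z$, then
\[
(1-r^2)\der_w=\der_z-\bar\tau\der_{\bar z},\qquad(1-r^2)\der_{\bar w}=\der_{\bar z}-\tau\der_z .
\]
So the Beurling transform in the variable $w$ becomes $(B-\bar\tau)(I-\tau B)^{-1}=(\bar\tau/r)V$, and the factor $\bar\tau/r$ has modulus one.
\end{proof}

Assume now that $\omega D=D$, where $\omega=e^{2\pi i/n}$ and $n=3$ or $n\geq5$. Then the order $N$ of $\omega^2$ is at least $3$. The spaces
\[
X_j=\{g\in L^2(\CC): g(\omega z)=\omega^{-2j}g(z)\}
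\]
depend only on $j$ modulo $N$, and they satisfy
\begin{equation}\label{grading}
\chi\in X_0,\quad\chi X_j\subset X_j,\quad UX_j=X_{j+1},\quad X_j\perp X_l\ \mbox{ if }j\not\equiv l \pmod N.
\end{equation}
The third relation follows from \eqref{kernel} with $m=1$.

All we need to know about the equilateral triangle is contained in the following statement.
\begin{prop}\label{equilateral}
Let $D=R_3$ and $\psi(z)=2z\chi(z)$. Then $\psi\in X_1$, $\|\psi\|=1$, and
\begin{gather}
\eta(R_3)<0.226,\label{eta3}\\
|\langle B^{3l}\chi,\chi\rangle|<0.21\quad\mbox{for every }l\geq1,\label{c3}\\
|\langle B\chi,\psi\rangle|=1-\frac{\sqrt3}\pi>0.448 .\label{b3}
\end{gather}
\end{prop}
\begin{proof}
Here $\omega^{-2}=\omega$ and the mean of $|z|^2$ over $R_3$ is $1/4$, which gives the first two assertions.

If $D$ is convex and $f(\zeta)=c\,(\zeta+\sum_{m\geq0}b_m\zeta^{-m})$, the area theorem gives
\begin{equation}\label{area}
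\eta(D)=\sum_{m\geq1}m|b_m|^2 .
\end{equation}
For $R_3$ the Schwarz--Christoffel formula gives
\[
f'(\zeta)/c=(1-\zeta^{-3})^{2/3}=1-\sum_{j\geq1}\gamma_j\zeta^{-3j}.
\]
The $\gamma_j$ are positive and decreasing, their sum is $1$, and the first four are $\frac23$, $\frac19$, $\frac4{81}$, $\frac7{243}$. Hence $\sum_{j\geq4}\gamma_j=\frac{14}{81}$ and
\[
\eta(R_3)=\sum_{j\geq1}\frac{\gamma_j^2}{3j-1}\leq\frac29+\frac1{405}+\frac2{6561}+\frac1{11}\cdot\frac7{243}\cdot\frac{14}{81}<0.226 .
\]

To prove the other two estimates we describe the set $D\cap(D+x)$. Let $\lambda_j(z)=\frac23\re(z\bar\omega^j)$, $j=0,1,2$, so that $\frac13+\lambda_j(z)$ are the barycentric coordinates of $z$ and $z=\sum_j\lambda_j(z)\omega^j$. Set
\[
p(x)=\sum_j\lambda_j(x)^+=\max_j|\lambda_j(x)|,\qquad \beta(x)=\sum_j\lambda_j(x)^+\omega^j .
\]
The set $D\cap(D+x)$ is defined by the inequalities $\frac13+\lambda_j(z)>\lambda_j(x)^+$. It is empty if $p(x)\geq1$. Otherwise it is a triangle of area $(1-p(x))^2|D|$ and centroid $\beta(x)$. The function $p(e^{i\theta})$ has period $\pi/3$, and
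\begin{equation}\label{sector}
p(e^{i\theta})=\beta(e^{i\theta})=\tfrac23\cos\theta\quad\mbox{ for }|\theta|\leq\pi/6 .
\end{equation}

We insert \eqref{kernel} in $\langle B^m\chi,\chi\rangle$ and use polar coordinates $x=te^{i\theta}$. As $\varepsilon\to0$,
\[
\int_\varepsilon^{1/p}(1-tp)^2\,\frac{dt}t=-\log p-\log\varepsilon-\frac32+o(1),
\]
and the terms that do not depend on $\theta$ disappear after integration against $e^{-2im\theta}$. For $m=3l$, two integrations by parts give
\begin{align*}
|\langle B^{3l}\chi,\chi\rangle|&=\frac{18\,l}\pi\left|\int_{-\pi/6}^{\pi/6}\cos(6l\theta)\log\cos\theta\,d\theta\right|\\
&=\frac1{2\pi l}\left|\frac{2(-1)^{l+1}}{\sqrt3}+\int_{-\pi/6}^{\pi/6}\cos(6l\theta)\tan^2\theta\,d\theta\right|
\leq\frac1{2\pi}\left(\frac4{\sqrt3}-\frac\pi3\right).
\end{align*}
The last number is $0.2008\ldots$, which proves \eqref{c3}.

In the same way, since $\int_0^{1/p}(1-tp)^2dt=1/(3p)$,
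\[
\langle B\chi,\psi\rangle=-\frac2{3\pi}\int_0^{2\pi}e^{-2i\theta}\,\frac{\overline{\beta(e^{i\theta})}}{p(e^{i\theta})}\,d\theta .
\]
The odd part of $\beta(x)$ is $x/2$ and it does not contribute to the integral. Once it is removed the integrand has period $\pi/3$, and by \eqref{sector} it equals $e^{-2i\theta}(\frac14+\frac34i\tan\theta)$ for $|\theta|\leq\pi/6$. The imaginary part of this expression is odd and its real part is $\frac34-\frac12\cos2\theta$. Therefore
\[
\langle B\chi,\psi\rangle=-\frac2{3\pi}\cdot6\cdot\frac{\pi-\sqrt3}4=-\left(1-\frac{\sqrt3}\pi\right),
\]
which is \eqref{b3}.
\end{proof}

\section{Proof of the main result}\label{section3}
By Proposition \ref{variational} we have to bound $q(L_\tau D,s)$ from above, and so we need a good trial function in \eqref{defQtau}. We use two of them. For small $r$ we take the minimizer for $D$, corrected by a term of first order in $r$. For large $r$ the constant function is enough.

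In the two lemmas below $D$ is a connected inclusion with $\omega D=D$, where $\omega=e^{2\pi i/n}$ and $n=3$ or $n\geq5$. We write $\eta=\eta(D)$ and $r=|\tau|$.

\begin{lm}\label{near}
If $0<r\leq1/2$, then
\begin{equation}\label{nearineq}
q(D,s)-q(L_\tau D,s)\geq s\,r^2\,\frac{1-r-r^2-(2+r)\eta}{1+r+r^2}.
\end{equation}
\end{lm}
\begin{proof}
Let $g_0$ be the minimizer for $q(D,s)$. By uniqueness, $g_0\in X_0$. We split
\[
Ug_0=h+e,\qquad h=\chi Ug_0,\qquad e=(1-\chi)Ug_0 .
\]
Both $h$ and $e$ belong to $X_1$. Set
\[
E=\|e\|^2,\qquad H=(1-s)\|h\|^2 .
\]
Since $\|g_0\|^2=\|h\|^2+\|e\|^2$, we have $q(D,s)=E+H$. Hence, by Proposition \ref{capacity},
\begin{equation}\label{EH}
E\geq1-\eta,\qquad H\leq\eta .
\end{equation}
We choose the trial function
\[
g=g_0-s\,r\,h .
\]
Since $h$ is orthogonal to $X_0$, the function $g$ is admissible and
\begin{equation}\label{first}
(1-s)\|g\|^2=(1-s)\|g_0\|^2+s^2r^2H .
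\end{equation}
Let $y=e+(1-s)h\in X_1$, so that $\|y\|^2=E+(1-s)H$. Then $Ug=y+s(I-rU)h$, and \eqref{defV} gives
\[
Vg=-rg+s(1-r^2)h+(1-r^2)(I-rU)^{-1}y .
\]
The first two terms vanish outside $D$. To expand the third one, let $\rho=r^N$ and $v=(I-\rho U^N)^{-1}y$. Then $v\in X_1$, $\|v\|\leq\|y\|/(1-\rho)$, and
\begin{equation}\label{expansion}
(1-\chi)Vg=(1-r^2)\sum_{j=0}^{N-1}r^j(1-\chi)U^jv .
\end{equation}
By \eqref{grading} the terms of this sum are mutually orthogonal. From $v=y+\rho U^Nv$ we get $(1-\chi)v=e+\rho(1-\chi)U^Nv$. By the convexity of the squared norm, the term with $j=0$ satisfies
\[
\|(1-\chi)v\|^2\leq\frac E{1-\rho}+\rho\|v\|^2 .
\]
For $j\geq1$ we simply use $\|(1-\chi)U^jv\|\leq\|v\|$. Summing, we obtain
\[
\|(1-\chi)Vg\|^2\leq(1-r^2)^2\left[\frac E{1-\rho}+\left(\rho+\frac{r^2-\rho^2}{1-r^2}\right)\frac{\|y\|^2}{(1-\rho)^2}\right].
\]
The right hand side increases with $\rho$ as long as $2\rho\leq1-r^2$. Since $N\geq3$ and $r\leq1/2$, we may replace $\rho$ with $r^3$. Setting
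\[
A=\frac{(1+r)^2}{1+r+r^2}\geq1,
\]
we find
\begin{equation}\label{second}
\begin{aligned}
\|(1-\chi)Vg\|^2&\leq A\left[(1-r)E+r^2\|y\|^2\right]\\
&=A(1-r+r^2)E+A(1-s)r^2H .
\end{aligned}
\end{equation}
Now we recall that $q(D,s)=(1-s)\|g_0\|^2+sE$, and we observe that
\[
1-A(1-r+r^2)=\frac{r^2(1-r-r^2)}{1+r+r^2},\qquad s+A(1-s)\leq A .
\]
By Proposition \ref{linear}, \eqref{first} and \eqref{second},
\[
q(D,s)-q(L_\tau D,s)\geq s\,r^2\,\frac{(1-r-r^2)E-(1+r)^2H}{1+r+r^2}.
\]
Since $1-r-r^2>0$, inequality \eqref{nearineq} follows from \eqref{EH}.
\end{proof}

\begin{lm}\label{far}
If $0<r<1$, then
\begin{equation}\label{farineq}
q(D,s)-q(L_\tau D,s)\geq s\left(\|\chi V\chi\|^2-\eta\right).
\end{equation}
Moreover, let $\kappa=\sup_{l\geq1}|\langle B^{lN}\chi,\chi\rangle|$ and let $\psi\in X_1$ with $\|\psi\|=1$. Then
\begin{align}
|\langle V\chi,\chi\rangle|&\geq r-\kappa\,r^2\,\frac{1+r}{1+r+r^2},\label{comp0}\\
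|\langle V\chi,\psi\rangle|&\geq(1-r^2)|\langle B\chi,\psi\rangle|-r^3\,\frac{1+r}{1+r+r^2}.\label{comp1}
\end{align}
\end{lm}
\begin{proof}
The choice $g=\chi$ in \eqref{defQtau} gives $q(L_\tau D,s)\leq1-s\|\chi V\chi\|^2$. Together with \eqref{bounds}, this proves \eqref{farineq}. By \eqref{defV},
\[
V\chi=-r\chi+(1-r^2)\sum_{j\geq1}r^{j-1}U^j\chi ,
\]
and so, by \eqref{grading},
\begin{align*}
\langle V\chi,\chi\rangle&=-r+(1-r^2)\sum_{l\geq1}r^{lN-1}\langle U^{lN}\chi,\chi\rangle,\\
\langle V\chi,\psi\rangle&=(1-r^2)\langle U\chi,\psi\rangle+(1-r^2)\sum_{l\geq1}r^{lN}\langle U^{lN+1}\chi,\psi\rangle .
\end{align*}
It remains to note that $|\langle U^j\chi,\psi\rangle|\leq1$ and
\[
(1-r^2)\sum_{l\geq1}r^{lN}\leq\frac{(1-r^2)r^3}{1-r^3}=r^3\,\frac{1+r}{1+r+r^2}. \qedhere
\]
\end{proof}

For the equilateral triangle the two lemmas cover all values of $r$.

\subsection*{Proof of Theorem \ref{main}.}
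Up to a similarity, $T=L_\tau R_3$ for some $|\tau|<1$. Let $r=|\tau|$. The sides of $T$ are the vectors $L_\tau(i\sqrt3\,\omega^j)$, hence $l_1^2+l_2^2+l_3^2=9(1+r^2)$, while $4\sqrt3\,|T|=9(1-r^2)$. Thus $r(T)=r$, and we may assume $r>0$. We claim that
\begin{equation}\label{claim}
q(R_3,s)-q(T,s)\geq\frac{s\,r^2}{100}.
\end{equation}

Let first $r\leq1/3$. By \eqref{eta3}, the fraction in \eqref{nearineq} is at least
\[
\frac{\frac59-\frac73\cdot0.226}{\frac{13}9}=\frac{0.254}{13}>\frac1{100},
\]
and \eqref{claim} follows from Lemma \ref{near}.

Let now $r\geq1/3$, so that $(1+r)/(1+r+r^2)\leq12/13$. We apply Lemma \ref{far} with the function $\psi$ of Proposition \ref{equilateral}. By \eqref{c3} and \eqref{b3},
\begin{align*}
|\langle V\chi,\chi\rangle|&\geq\alpha_1(r):=r-\tfrac15r^2,\\
|\langle V\chi,\psi\rangle|&\geq\alpha_2(r):=0.448\,(1-r^2)-\tfrac{12}{13}r^3 .
\end{align*}
Since $\chi$ and $\psi$ are orthonormal in $L^2(D)$, Bessel's inequality gives
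\begin{equation}\label{bessel}
\|\chi V\chi\|\geq\max\left\{\frac{\alpha_1+\alpha_2}{\sqrt2},\ \frac{4\alpha_1+3\alpha_2}5,\ \alpha_1\right\}.
\end{equation}
Both $\alpha_1$ and $\alpha_2$ are concave on $[0,1]$, and $\alpha_1$ is increasing there. Rounding down, they take the following values:
\[
\begin{array}{c|ccc}
r&1/3&0.4&0.55\\ \hline
\alpha_1(r)&0.311&0.368&0.489\\
\alpha_2(r)&0.364&0.317&0.158
\end{array}
\]
We use the three expressions in \eqref{bessel} on three consecutive intervals, and on each of them it is enough to look at the endpoints. We get
\[
\|\chi V\chi\|^2\geq\left\{
\begin{array}{ll}
0.675^2/2>0.2278&\mbox{ for }1/3\leq r\leq0.4,\\
0.48^2=0.2304&\mbox{ for }0.4\leq r\leq0.55,\\
0.489^2>0.239&\mbox{ for }0.55\leq r<1 .
\end{array}\right.
\]
On the same intervals $0.226+r^2/100$ is at most $0.2276$, $0.2291$ and $0.236$, respectively. Hence $\|\chi V\chi\|^2\geq\eta(R_3)+r^2/100$, and \eqref{claim} follows from \eqref{farineq}.

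Finally, since $q(R_3,s)\leq1$, inequality \eqref{claim} implies
\[
q(T,s)\leq\left(1-\frac{s\,r^2}{100}\right)q(R_3,s).
\]
Taking reciprocals and using Proposition \ref{variational} we obtain \eqref{mainineq}.
\qed

\medskip
When $\eta(D)$ is small, no computation like those of Proposition \ref{equilateral} is needed.
\begin{teo}\label{symmetric}
Let $D$ be a connected inclusion, invariant under a rotation of order $n$, with $n=3$ or $n\geq5$. If $\eta(D)\leq1/14$, then for every $|\tau|<1$ and every $k\in(0,\infty)\setminus\{1\}$
\begin{equation}\label{symineq}
J(L_\tau D,k)\geq\left(1+\frac{\mu^2|\tau|^2}{100}\right)J(D,k).
\end{equation}
\end{teo}
\begin{proof}
We may assume that the centre of the rotation is the origin. For $r\leq1/2$ the fraction in \eqref{nearineq} is at least $2/49$. For $r\geq1/2$ we use \eqref{comp0} with $\kappa\leq1$, and we get
\[
\|\chi V\chi\|\geq\frac r{1+r+r^2}\geq\frac27 .
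\]
So the right hand side of \eqref{farineq} is at least $s(\frac4{49}-\frac1{14})=\frac s{98}$. In both cases $q(D,s)-q(L_\tau D,s)\geq sr^2/100$, and we conclude as above.
\end{proof}

\begin{coro}\label{convex}
Inequality \eqref{symineq} holds for every convex inclusion $D$ with a rotational symmetry of order $n\geq5$.
\end{coro}
\begin{proof}
Since $D$ is convex, $\zeta f'(\zeta)/c=\zeta-\sum_{m\geq1}mb_m\zeta^{-m}$ is starlike in $|\zeta|>1$. By a theorem of Clunie \cite{Cl}, the coefficient of $\zeta^{-m}$ in such a function has modulus at most $2/(m+1)$. By symmetry, $b_m=0$ for $m\geq 1$ unless $n$ divides $m+1$. Thus \eqref{area} gives
\[
\eta(D)\leq\sum_{j\geq1}\frac4{(jn-1)j^2n^2}\leq\frac4{n^2(n-1)}\sum_{j\geq1}\frac1{j^3}<\frac1{14}. \qedhere
\]
\end{proof}

\begin{rem}\label{failure}
Symmetry alone does not imply $J(L_\tau D,k)\geq J(D,k)$, for any value of $k$. An ellipse with semiaxes $1\pm a$ has $J=1/(1-sa^2)$ (see \cite{AK}), and every inclusion has $J\leq1/(1-s)$. Let $D$ consist of three such ellipses, permuted by a rotation of order three, and let $L_\tau$ turn one of them into a disk. When their mutual distance tends to infinity, the blocks of $S$ that couple different ellipses tend to zero in norm. So, by \eqref{representation},
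\[
J(D,k)\to\frac1{1-sa^2},\qquad\limsup J(L_\tau D,k)\leq\frac13+\frac2{3(1-s)} .
\]
The second number is the smaller one if $a$ is close to $1$.
\end{rem}

\section{Movements of the vertices and polygons of high contrast}\label{section4}
We now turn to Theorem \ref{main2}. Fix $n\geq4$ and let $\omega=e^{2\pi i/n}$. Indices are taken modulo $n$. For small $w=(w_0,\dots,w_{n-1})\in\CC^n$ we denote by $P_w$ the convex polygon with vertices $\omega^j+w_j$. For a convex polygon $P$ we set
\[
J(P,0)=\frac{\pi(\capa P)^2}{|P|}=\frac1{1-\eta(P)}.
\]
By Propositions \ref{variational} and \ref{capacity}, this is the limit of $J(P,k)$ as $k\to0$. We shall use the theorem of Solynin and Zalgaller \cite[Theorem 1]{SZ} in the following form: for every convex polygon $P$ with $m\geq3$ sides,
\begin{equation}\label{SZ}
J(P,0)\geq J(R_m,0),\quad\mbox{with equality only if $P$ is regular.}
\end{equation}

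\begin{lm}\label{analytic}
The function $(w,k)\mapsto J(P_w,k)$ extends to a real analytic function in a neighbourhood of $(0,0)$. For small $k\geq0$, its differential with respect to $w$ vanishes at $w=0$.
\end{lm}
\begin{proof}
Choose real Lipschitz functions $\varphi_j$ with compact support, affine on each side of $R_n$, such that $\varphi_j(\omega^l)=\delta_{jl}$. For small $w$ the map $\Phi_w(z)=z+\sum_jw_j\varphi_j(z)$ is bi-Lipschitz and takes $R_n$ onto $P_w$. It transforms the Dirichlet integral into $\int A_w\nabla v\cdot\nabla v$, where
\[
A_w=(\det D\Phi_w)\,D\Phi_w^{-1}D\Phi_w^{-T}
\]
is an analytic function of $w$ with values in $L^\infty$.

Let $Y=H^{1/2}(\der R_n)/\RR$. For $\phi\in Y$, consider the minimum of this integral over the exterior, respectively the interior, of $R_n$, among the functions with trace $\phi$. These two quadratic forms define operators $\Lambda^e_w,\Lambda^i_w:Y\to Y^*$. They depend analytically on $w$, because the minimizers are obtained by inverting a coercive operator that depends analytically on $w$. By the trace theorem, $\Lambda^e_0$ is coercive. Finally, if $\nu$ is the outer normal to $P_w$, the functionals
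\[
F_{w,j}(\phi)=\int_{\der P_w}(\phi\circ\Phi_w^{-1})\,\nu_j\,d\sigma,\qquad j=1,2,
\]
belong to $Y^*$ and are affine in $w$.

For $D=P_w$, the function $u_j-x_j$ minimizes
\[
\int_{\RR^2}(1+(k-1)\chi_D)|\nabla v|^2+2(k-1)\int_{\der D}v\,\nu_j\,d\sigma .
\]
Hence the trace of $(u_j-x_j)\circ\Phi_w$ is $-(k-1)(\Lambda_w^e+k\Lambda_w^i)^{-1}F_{w,j}$, and
\[
M_{jj}(P_w,k)=(k-1)|P_w|-(k-1)^2F_{w,j}\left((\Lambda^e_w+k\Lambda^i_w)^{-1}F_{w,j}\right).
\]
The right hand side is analytic near $(w,k)=(0,0)$, and so is $J$.

The function $J(P_w,k)$ is invariant under the map $(w_j)\mapsto(\omega w_{j-1})$, which rotates the polygon. So its derivative at $w=0$ in a given direction does not change if the direction is averaged over the cyclic group generated by this map. The average has the form $w_j=b\,\omega^j$, $b\in\CC$. In such a direction the polygon remains regular and $J$ is constant.
\end{proof}

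The main point is that the minimum in \eqref{SZ} is nondegenerate. To prove it we follow the method of \cite{SZ}, which consists in cutting the exterior of the polygon into truncated sectors whose angles are proportional to the areas of the triangles cut off. We only need this construction to first order near $R_n$, and we give the details.

Let $P$ be close to $R_n$, with vertices $z_j$, and let $d_j$ be unit vectors close to $\omega^j$. The rays $z_j+\RR_+d_j$ divide the exterior of $P$ into $n$ cells. The lines that contain the $j$-th and the $(j+1)$-th ray meet at a point $O_j$ close to the origin. We denote by $A_j$ the area of the triangle $O_jz_jz_{j+1}$, and we write its angles at $O_j$, $z_j$, $z_{j+1}$ as
\[
\pi t_j,\qquad\pi\left(\frac{1-t_j}2+\delta_j\right),\qquad\pi\left(\frac{1-t_j}2-\delta_j\right).
\]
Note that $\sum_jt_j=2$. With $x=\frac{1-t}2+\delta$ and $y=\frac{1-t}2-\delta$, we define
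\[
\Psi(t,\delta)=\log\frac{\Gamma(1+t)\,\Gamma(x)\,\Gamma(y)}{16^{t}\,\Gamma(1-t)\,\Gamma(1-x)\,\Gamma(1-y)} .
\]

\begin{lm}\label{cells}
With the notation above,
\begin{equation}\label{cellineq}
\log\left(\pi(\capa P)^2\right)\geq\sum_j\frac{t_j}2\left(\Psi(t_j,\delta_j)+\log\frac{2A_j}{t_j}\right).
\end{equation}
Moreover, $\log J(R_m,0)=\Psi(2/m,0)$ is strictly decreasing in $m\geq3$, and the Hessian of $t\Psi(t,\delta)$ is positive definite at $(t,0)$ for every $t\in(0,1)$.
\end{lm}
\begin{proof}
Fix a cell and drop the index $j$. The cell is the image of the upper half plane under a Schwarz--Christoffel map $z(\xi)$ with
\[
|z'(\xi)|=C|\xi|^{-x}|\xi-1|^{-y},
\]
which takes $[0,1]$ onto the side of $P$. The length of this side is
\[
\ell=C\,\frac{\Gamma(1-x)\Gamma(1-y)}{\Gamma(1+t)}.
\]
Put $\xi=(W+W^{-1}+2)/4$, with $|W|>1$ and $\im W>0$. Then the side corresponds to $|W|=1$, and $|z|\sim\varrho|W|^t$ at infinity, where $\varrho=C4^{-t}/t$. Since $2A=\ell^2\sin\pi x\,\sin\pi y/\sin\pi t$, the reflection formula for $\Gamma$ gives
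\begin{equation}\label{radius}
\pi\varrho^2=\frac{2A}t\,e^{\Psi(t,\delta)} .
\end{equation}

Let $c=\capa P$ and let $G=\log|z|-\log c+o(1)$ be the Green function of the exterior of $P$ with pole at infinity. Its Dirichlet integral over $\{0<G<L\}$ is $2\pi L$. On each ray $\arg W=\mathrm{const}$, the function $G$ starts from $0$ and first reaches the value $L$ at a point where $t\log|W|=L+\log(c/\varrho)+o(1)$, uniformly as $L\to\infty$. By conformal invariance and the Cauchy--Schwarz inequality, the contribution of the cell to the Dirichlet integral is at least
\[
\frac{\pi tL^2}{L+\log(c/\varrho)+o(1)}=\pi t\left(L-\log\frac c\varrho\right)+o(1).
\]
Summing over the cells we get $\sum_jt_j\log(c/\varrho_j)\geq0$, which by \eqref{radius} is \eqref{cellineq}.

For a regular $m$-gon with radial rays, $G=t\log|W|$ in each cell by symmetry. So $c=\varrho$, and \eqref{radius} gives $\log J(R_m,0)=\Psi(2/m,0)$. The Taylor series of $\log\Gamma$ at $1$ and at $1/2$ give, for $0<t<1$,
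\[
\Psi(t,0)=\sum_{l\geq3,\ l\ \mathrm{odd}}\left(2-2^{2-l}\right)\frac{\zeta(l)}l\,t^l ,
\]
where $\zeta(l)=\sum_{i\geq1}i^{-l}$. Hence $\Psi(t,0)$ is strictly increasing and $t\Psi(t,0)$ has positive second derivative. Since $\Psi$ is even in $\delta$, the mixed derivative of $t\Psi$ vanishes at $\delta=0$. Finally,
\[
\der^2_\delta\Psi(t,0)=2(\log\Gamma)''\left(\frac{1-t}2\right)-2(\log\Gamma)''\left(\frac{1+t}2\right)>0,
\]
because $(\log\Gamma)''$ is strictly decreasing.
\end{proof}

\begin{prop}\label{hessian}
If $w\in\CC^n$ is not of the form $w_j=a+b\,\omega^j$ with $a,b\in\CC$, then
\[
\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}J(P_{\varepsilon w},0)>0 .
\]
\end{prop}
\begin{proof}
We apply Lemma \ref{cells} to $P=P_{\varepsilon w}$ with $d_j=\omega^je^{i\varepsilon\theta_j}$, for real numbers $\theta_j$ to be chosen. A dot denotes the derivative at $\varepsilon=0$, $\ell_j=|z_{j+1}-z_j|$, and $\ell$ is the side length of $R_n$. We have $\pi\dot t_j=\theta_{j+1}-\theta_j$, and the formula for the area of a triangle used above gives
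\begin{equation}\label{proportional}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\log\frac{A_j}{t_j}=\frac{2\dot\ell_j}{\ell}-\left(\frac\pi{\sin(2\pi/n)}+\frac n2\right)\dot t_j .
\end{equation}
There is exactly one choice of the $\dot t_j$, with sum zero, for which \eqref{proportional} does not depend on $j$. It determines the $\theta_j$ up to a common constant. Changing this constant shifts all the $\dot\delta_j$ by the same arbitrary amount, and we fix it so that $\sum_j\dot\delta_j=0$.

With this choice the numbers $2A_j/t_j$ differ from each other by $O(\varepsilon^2)$. Since the weights $t_j/2$ have sum one,
\begin{equation}\label{step1}
\sum_j\frac{t_j}2\log\frac{2A_j}{t_j}=\log\sum_jA_j+O(\varepsilon^4).
\end{equation}

Next we compare $\sum_jA_j$ with $|P|$. The points $O_{j-1}$, $O_j$, $z_j$ are collinear, so adding the oriented boundaries of the triangles we get
\[
\sum_jA_j=|P|-\mathcal A(O),\qquad\mathcal A(O)=\frac12\sum_j\im\left(\overline{O}_{j-1}O_j\right).
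\]
Since $O_j=0$ for $\varepsilon=0$, we have $\mathcal A(O)=\varepsilon^2\mathcal A(\dot O)+O(\varepsilon^3)$. Now $O_j-O_{j-1}=e_jd_j$, where $e_j=|O_{j-1}-z_j|-|O_j-z_j|$. By the law of sines, the derivative of $|O_j-z_{j+1}|-|O_j-z_j|$ is a fixed multiple of $\dot\delta_j$. Therefore
\[
\dot O_j-\dot O_{j-1}=\dot e_j\,\omega^j,\qquad\dot e_j\in\RR,\qquad\sum_j\dot e_j=0 .
\]
Write $\dot e_j=\sum_{m=0}^{n-1}\hat e_m\omega^{jm}$. These relations give $\hat e_{n-m}=\overline{\hat e_m}$ and $\hat e_0=\hat e_1=\hat e_{n-1}=0$. For $2\leq m\leq n-2$, the coefficient of $\omega^{j(m+1)}$ in $\dot O_j$ is $\hat e_m/(1-\omega^{-m-1})$. Hence, pairing $m$ with $n-m$,
\begin{align*}
\mathcal A(\dot O)&=\frac n4\sum_{m=2}^{n-2}|\hat e_m|^2\cot\frac{\pi(m+1)}n\\
&=\frac n8\sum_{m=2}^{n-2}|\hat e_m|^2\left(\cot\frac{\pi(m+1)}n-\cot\frac{\pi(m-1)}n\right)\leq0 .
\end{align*}
We have thus shown that
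\begin{equation}\label{step2}
\sum_jA_j\geq|P|-O(|\varepsilon|^3).
\end{equation}

Inserting \eqref{step1} and \eqref{step2} in \eqref{cellineq} we obtain
\[
\log J(P,0)\geq\frac12\sum_jt_j\Psi(t_j,\delta_j)-O(|\varepsilon|^3).
\]
We expand each term of the sum at $(2/n,0)$. The linear terms cancel, because $\sum_jt_j=2$ and $\Psi$ is even in $\delta$. By Lemma \ref{cells} there is $c_n>0$ such that
\[
\log J(P_{\varepsilon w},0)\geq\log J(R_n,0)+c_n\,\varepsilon^2\sum_j\left(\dot t_j^{\,2}+\dot\delta_j^{\,2}\right)-O(|\varepsilon|^3).
\]
In view of Lemma \ref{analytic}, this proves the statement unless all the $\dot t_j$ and $\dot\delta_j$ vanish. In that case the angles of $P_{\varepsilon w}$ are stationary at $\varepsilon=0$, since each of them is the sum of two base angles, and by \eqref{proportional} all the $\dot\ell_j$ are equal. This means that $(w_{j+1}-w_j)/(\omega^{j+1}-\omega^j)$ does not depend on $j$, that is, $w_j=a+b\,\omega^j$.
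\end{proof}

\subsection*{Proof of Theorem \ref{main2}.}
Since $J(P,k)=J(P,1/k)$, it is enough to consider small $k$.

We first deal with polygons close to $R_n$. Every $P_w$ with small $w$ is similar to one with small $w$ in the subspace $Z=\{w\in\CC^n: w_0=w_1=0\}$. By Proposition \ref{hessian}, the Hessian of $J(P_w,0)$ at $w=0$ is positive definite on $Z$. By Lemma \ref{analytic}, there is a ball in $Z$ centred at the origin on which $J(P_w,k)$ is strictly convex for all small $k\geq0$, and $w=0$ is a critical point. Hence there exists $\varepsilon_0>0$ such that
\begin{equation}\label{local}
J(P_w,k)>J(R_n,k)
\end{equation}
whenever $|w|<\varepsilon_0$, $0<k<\varepsilon_0$ and $P_w$ is not regular.

Assume now that the theorem is false. Then there are conductivities tending to $0$, with corresponding values $s_m\to1$, and convex polygons $P^m$ with at most $n$ sides, not similar to $R_n$, such that
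\begin{equation}\label{absurd}
q(P^m,s_m)\geq q(R_n,s_m)\geq1-\eta(R_n)>0 .
\end{equation}
By John's theorem we may assume that $P^m=L_{\tau_m}K_m$, where the convex polygon $K_m$ contains the unit disk and is contained in the concentric disk of radius $2$. Passing to a subsequence, $K_m\to K$ in the Hausdorff distance, so that $\chi_{K_m}\to\chi_K$ in $L^2$, and $\tau_m\to\tau$ with $|\tau|\leq1$.

If $|\tau|=1$, the symbols of the operators $V_m$ defined by \eqref{defV} tend to $-1$ almost everywhere. Hence $V_m\to-I$ strongly, and $(1-\chi_{K_m})V_m\chi_{K_m}\to0$ in $L^2$. Taking $g=\chi_{K_m}$ in \eqref{defQtau} we get $q(P^m,s_m)\to0$, against \eqref{absurd}.

Thus $|\tau|<1$, and $P^m$ converges to the convex polygon $P=L_\tau K$, which has at most $n$ sides. Fix $s<1$. Multiplication by $\chi_{P^m}$ converges strongly to multiplication by $\chi_P$, so the Neumann series in \eqref{representation} shows that $q(P^m,s)\to q(P,s)$. Since $q$ is nonincreasing in $s$, \eqref{absurd} gives $q(P,s)\geq1-\eta(R_n)$. Letting $s\to1$ and using Proposition \ref{capacity}, we obtain $J(P,0)\leq J(R_n,0)$. By \eqref{SZ} and the monotonicity in Lemma \ref{cells}, $P$ is a regular $n$-gon, and after a similarity we may assume $P=R_n$.

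Each vertex of $R_n$ is then a limit of vertices of $P^m$. Since $P^m$ has at most $n$ vertices, for large $m$ it has the form $P_w$ with $|w|<\varepsilon_0$. By Proposition \ref{variational}, the first inequality in \eqref{absurd} now contradicts \eqref{local}.
\qed

\end{document}
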